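\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\low}{\Sigma^{\mathrm{low}}}
\newcommand{\up}{\Sigma^{\mathrm{up}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Counting and stabilizing Heegaard splittings of high-distance knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset S^3$ have bridge number $n\geq3$ and bridge distance $d>2n$. Mossessian showed that the exterior of $K$ has at most $\binom{2n}{n}$ minimal genus Heegaard splittings, which fall into two families. We prove that it has exactly $\binom{2n}{n}$. The surfaces in question are pairwise non-isotopic as soon as $d\geq6$, and this holds for bridge surfaces of any genus in any closed orientable 3-manifold. Two surfaces from one family have stable genus exactly $n+1$. Two from different families have stable genus exactly $2n-1$ when $d\geq2n+2$, and examples show that $2n+2$ cannot be lowered to $2n-4$.
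\end{abstract}
\maketitle

\section{Introduction}

By the Reidemeister--Singer theorem, two Heegaard splittings of a knot exterior have a common stabilization. For 2-bridge knots the picture is complete. Kobayashi \cite{kob} proved that there are at most six splittings of genus two, Morimoto and Sakuma \cite{ms} decided which of the six coincide, and Hagiwara \cite{hag} showed that one stabilization makes them all isotopic. Pairs of splittings that need many stabilizations were found in other 3-manifolds by Hass, Thompson and Thurston \cite{htt}, Bachman \cite{bac} and Johnson \cite{j1,j2}. Johnson and Tomova \cite{jt} found the analogous phenomenon for bridge surfaces.

Mossessian \cite{mos} studied $n$-bridge knots with $n\geq3$ and bridge distance $d>2n$. Using a theorem of Tomova \cite{tom}, he showed that every minimal genus Heegaard surface of the exterior is one of $\binom{2n}{n}$ surfaces obtained by tubing the bridge sphere along the knot. These form two families. He proved that the stable genus is at most $n+1$ within a family and at least $\min(2n-1,d/2)$ between the families. This shows that there are at least two isotopy classes, and he asked how to tell whether surfaces in the same family are isotopic.

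We show that they never are, so the number of minimal genus splittings is exactly $\binom{2n}{n}$. Distinguishing the surfaces requires only $d\geq6$, whatever the bridge number. We also raise the lower bound between the families to $\min(2n-1,\,n+\lfloor d/2\rfloor-2)$ and show that $2n-1$ is an upper bound. The stable genus is therefore $2n-1$ once $d\geq2n+2$, whereas the earlier bound reaches $2n-1$ only when $d$ is about $4n$. We construct knots for which the new bound is within two of the truth. The results also determine all Heegaard splittings of genus less than $d/2$.

We follow Johnson's method of spanning sweep-outs \cite{j1,j2}. The idea of examining the moment at which spanning first fails, so as to obtain a bound on distance independent of genus, comes from work on Goeritz groups by Johnson \cite{j3} and by Iguchi and Koda \cite{ik}. Here we use it for stabilized surfaces, by observing that a sequence of saddles which all move in one direction advances at most one step in the curve complex. We then attach to each unstabilized spanning surface an invariant that records its tubes.

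One case is not completely settled. For $d=2n+1$ we show only that the stable genus between the families is $2n-2$ or $2n-1$. We also do not know whether the constant $6$ is optimal.

Section 2 fixes notation and states the results. Section 3 describes the tubed surfaces, and Section 4 constructs their common stabilizations. Section 5 shows that spanning can be maintained during an isotopy. Section 6 deduces the main theorems, and Section 7 contains the examples.

\section{Preliminaries}

Let $K$ be a knot in a closed, connected, orientable 3-manifold $M$, with exterior $X_K$. A \emph{Heegaard surface} for $X_K$ divides it into a handlebody and a compression body containing $\partial X_K$. We consider these surfaces up to isotopy. A surface has a unique stabilization of each higher genus. The \emph{stable genus} of two surfaces is the least genus in which their stabilizations agree.

A \emph{$(g,n)$-bridge surface} is a genus $g$ Heegaard surface $S$ for $M$ that cuts $K$ into $n\geq1$ trivial arcs on each side. We call these the lower and upper arcs. Throughout,
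\[
P=S\setminus K,\qquad p=g+n\geq3,\qquad c=-\chi(P)=2p-2\geq4 .
\]
A simple closed curve in $P$ is \emph{trivial} if it bounds a disk, \emph{peripheral} if it bounds a once-punctured disk, and \emph{essential} otherwise. Let $\D_-$ and $\D_+$ be the sets of essential curves bounding disks disjoint from $K$ below and above $S$. The \emph{distance} $d$ of $S$ is the distance between these sets in the curve complex of $P$.

A pants decomposition of $P$ by curves of $\D_\pm$ is dual to a graph $\Gamma_\pm$ in the corresponding handlebody, with one leaf on each arc. We identify $M\setminus(\Gamma_-\cup\Gamma_+)$ with $S\times\R$ so that $K$ is vertical and $S_t=S\times\{t\}$ collapses onto $\Gamma_\pm$ as $t\to\pm\infty$. The coordinate $t$ is the \emph{height}, and $S=S_0$.

Tubing $S$ along $K$ produces $\binom{2n}{n}$ \emph{tubed surfaces}, defined in Section 3. They are Heegaard surfaces for $X_K$ of genus $p$, and they form two families of equal size.

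\begin{thm}\label{main}
Let $K\subset S^3$ be an $n$-bridge knot with $n\geq3$ and bridge distance $d>2n$. Then $X_K$ has exactly $\binom{2n}{n}$ Heegaard splittings of minimal genus, namely the tubed surfaces. Equivalently, $K$ has exactly $\binom{2n}{n}$ minimal tunnel systems up to isotopy and edge slides.

Distinct splittings in the same family have stable genus $n+1$. Splittings in different families have stable genus $2n-1$ if $d\geq2n+2$, and stable genus $2n-2$ or $2n-1$ if $d=2n+1$.
\end{thm}

This follows from Tomova's theorem and the next result.

\begin{thm}\label{general}
Let $S$ be a $(g,n)$-bridge surface for $K\subset M$ with $p=g+n\geq3$ and distance $d\geq6$.
\begin{enumerate}
\item The $\binom{2n}{n}$ tubed surfaces are pairwise non-isotopic.
\item Distinct tubed surfaces in the same family have stable genus $p+1$.
\item The stable genus $\sigma$ of tubed surfaces in different families satisfies
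\[
\min\bigl(2p-1,\ p+\lfloor d/2\rfloor-2\bigr)\leq\sigma\leq2p-1 .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{tree}
Suppose in addition that $M$ is irreducible and $K$ is nontrivial. For $q<d/2$, the number of genus $q$ Heegaard splittings of $X_K$ is $0$ if $q<p$, is $\binom{2n}{n}$ if $q=p$, is $2$ if $p<q<2p-1$, and is $1$ if $q\geq2p-1$.
\end{cor}

\begin{thm}\label{examples}
For all $n\geq3$ and $m\geq1$ there is a knot in $S^3$ with an $n$-bridge sphere of distance at least $2m$, all of whose tubed surfaces have a common stabilization of genus $n+m$.
\end{thm}

So the term $p+\lfloor d/2\rfloor-2$ in Theorem \ref{general} cannot be increased by more than two. Taking $m=n-2$ shows that distance $2n-4$ does not force stable genus $2n-1$.

\section{Tubed Heegaard surfaces}

A \emph{weight} is a function $h$ from the $2n$ arcs of $K\setminus S$ to the integers which has minimum $0$ and changes by exactly $1$ at each puncture. Orient $K$. A weight is determined by the $n$ punctures at which it increases, and any $n$ punctures can occur. This set is the index of \cite{mos}. There are thus $\binom{2n}{n}$ weights.

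Take a thin neighborhood $N(K)$ and write $N(K)\setminus K=\Lambda\times S^1$, where $\Lambda=K\times(0,1]$ and $S^1$ is the meridian. For each $k\geq1$ and each maximal interval of $K$ on which $h\geq k$, draw an arc in $\Lambda$ that runs along this interval and has its ends on $K\times\{1\}$ at the two bounding punctures. The intervals are nested or disjoint, so we can draw the arcs disjointly. Conversely, any $n$ disjoint arcs in $\Lambda$ pairing the punctures come, up to isotopy, from a weight.

\begin{dfn}
The \emph{tubed surface} $\Sigma_h$ is the union of $S\setminus N(K)$ and the $n$ tubes $\lambda\times S^1$, where $\lambda$ ranges over these arcs. It is in the \emph{lower family} if $h$ is even on the lower arcs, and in the \emph{upper family} otherwise.
\end{dfn}

Exactly $h(\gamma)$ tubes run over the arc $\gamma$. Shifting weights by one arc exchanges the families, so they have equal size. The weights with maximum $1$ give $\low=\partial N(K\cup\Gamma_-)$ and $\up=\partial N(K\cup\Gamma_+)$.

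Tubing a bridge surface along a single bridge arc is a \emph{meridional stabilization}. It gives a $(g+1,n-1)$-bridge surface if $n>1$ and a Heegaard surface for $X_K$ if $n=1$. Attaching the shortest tubes first, we see that the tubed surfaces are precisely the results of $n$ meridional stabilizations; compare \cite[Section 3]{mos}. In particular they are Heegaard surfaces of genus $p$.

We recognize stabilizations by a standard consequence of the classification of splittings of compression bodies.

\begin{lem}\label{compress}
If compressing a Heegaard surface $\Sigma'$ for $X_K$ along disjoint disks on one side gives a Heegaard surface $\Sigma$, then $\Sigma'$ is a stabilization of $\Sigma$.
\end{lem}
\begin{proof}
The surface $\Sigma'$ lies in one of the compression bodies $W$ bounded by $\Sigma$. It divides $W$ into a collar of $\Sigma$ with 1-handles attached and one of the compression bodies of $\Sigma'$. So it is a Heegaard surface for $W$ with $\partial_+W$ on one side and $\partial_-W$, if nonempty, on the other. By Scharlemann and Thompson \cite{st}, such a surface is a stabilization of a parallel copy of $\partial_+W$.
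\end{proof}

A \emph{perturbation} of a bridge surface introduces a canceling pair of bridges near a puncture.

\begin{thm}[Tomova {\cite[Theorem 10.3]{tom}}; see also {\cite[Theorem 3.1]{mos}}]\label{tomova}
Suppose that $M$ is irreducible and $K$ is nontrivial. A Heegaard surface for $X_K$ of genus $q$ with $2q<d$ is obtained from $S$ by stabilizations, perturbations and meridional stabilizations.
\end{thm}

\begin{cor}\label{alltubed}
Such a surface is a tubed surface or a stabilization of one.
\end{cor}
\begin{proof}
By induction, it suffices to show that if $R'$ is obtained from a bridge surface $R$ by one move, then each tubed surface $\Sigma'$ of $R'$ is a possibly trivial stabilization of a tubed surface of $R$. This is immediate for stabilizations and meridional stabilizations.

A perturbation replaces a puncture by three consecutive punctures $y_1,y_2,y_3$. The frontier of a neighborhood of either canceling bridge disk is a compressing disk for $R'$, and hence for $\Sigma'$. Compressing $R'$ along it gives a copy of $R$ and a small sphere around the arc $y_1y_2$ or the arc $y_2y_3$. Compressing $\Sigma'$ therefore gives the surface of $R$ defined by a new system of disjoint arcs in $\Lambda$, unless the two punctures of the sphere are joined by a single tube, in which case a torus splits off. The puncture $y_2$ is not joined to both $y_1$ and $y_3$. So one of the two compressions gives a tubed surface of $R$, and Lemma \ref{compress} applies.
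\end{proof}

\section{Constructing common stabilizations}

Neither lemma in this section needs a hypothesis on distance. For bridge spheres the first is proved in \cite[Section 4]{mos}, also by annulus compressions.

\begin{lem}\label{same}
Tubed surfaces in the same family have a common stabilization of genus $p+1$.
\end{lem}
\begin{proof}
Suppose that $h$ has maximum at least $2$, attained on $\gamma$. Lowering $h(\gamma)$ by $2$ gives a weight $h'$ in the same family. Join the two outermost tubes over $\gamma$ by a meridional annulus $Z$. Surgery on $\Sigma_h$ along $Z$ gives $\Sigma_{h'}$.

Let $W$ be the side of $\Sigma_h$ containing $Z$, let $W'$ be the other side, and let $\alpha$ be a spanning arc of $Z$. Then $W'\cup N(\alpha)$ is a compression body. So is $W\setminus N(\alpha)$, because it is obtained by adding a 1-handle to $W\setminus N(Z)$, which is a side of $\Sigma_{h'}$. Their common boundary is a Heegaard surface of genus $p+1$ that compresses to both $\Sigma_h$ and $\Sigma_{h'}$. By Lemma \ref{compress} it is a stabilization of both. Repeating the move reduces $\Sigma_h$ to $\low$ or $\up$, according to its family.
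\end{proof}

\begin{lem}\label{opposite}
All tubed surfaces have a common stabilization of genus $2p-1$.
\end{lem}
\begin{proof}
The exterior of $N(K\cup\Gamma_-\cup\Gamma_+)$ is $(S\setminus N(K))\times I$, a handlebody of genus $c+1=2p-1$. The neighborhood itself is obtained by adding 1-handles to $N(K\cup\Gamma_-)$, and also by adding 1-handles to $N(K\cup\Gamma_+)$. Its boundary is thus a Heegaard surface that compresses to both $\low$ and $\up$. Apply Lemmas \ref{compress} and \ref{same}.
\end{proof}

\section{Sweep-outs and spanning}

Let $\Sigma$ be a Heegaard surface for $X_K$. Let $A$ and $B$ be the components of $M\setminus\Sigma$, with $K\subset A$, and let $A_t,B_t\subset P$ be their intersections with $S_t\setminus K$. A height $t$ is \emph{regular} if $S_t$ is transverse to $\Sigma$. The components of $\Sigma\cap S_t$ are then the \emph{level curves}. We call $\Sigma$ \emph{generic} if, in the range of heights under consideration, its critical points are nondegenerate and have distinct heights.

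Fix a complete hyperbolic metric of finite area on $P$. At a regular height, the nontrivial level curves cut $P$ into pieces. Assign a piece to $A$ or $B$ according to which contains the part of it outside the disks bounded by trivial level curves. Discard the annuli and straighten the boundaries of the other pieces to geodesics. Let $B_t^*$ be the closure of the union of the pieces assigned to $B$, and put
\[
b(t)=-\chi(B_t^*)\in\{0,1,\dots,c\}.
\]
If $0<b(t)<c$, then $\partial B_t^*$ is a nonempty set of essential curves, each isotopic to a level curve.

When $t$ passes a saddle, a pair of pants in $P$ changes sides. Its boundary consists of the three level curves involved. Call the saddle \emph{active} if none of them is trivial. At an active saddle $B_t^*$ gains or loses this pair of pants, so $b$ changes by $1$. Centers and inactive saddles do not change $B_t^*$. We will use two facts about distance in the curve complex.
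\begin{itemize}
\item[(F1)] Essential level curves just below and just above a single nondegenerate critical point are at distance at most $1$.
\item[(F2)] If $B_t^*\subset B_{t'}^*$, then any curve of $\partial B_t^*$ and any curve of $\partial B_{t'}^*$ are at distance at most $1$.
\end{itemize}

\begin{dfn}
A regular height is \emph{marked} $-$ or $+$ if some level curve at that height lies in $\D_-$ or $\D_+$, respectively. An unmarked regular height $t$ is an \emph{$A$-level} if $b(t)=0$ and a \emph{$B$-level} if $b(t)=c$. The surface $\Sigma$ is \emph{spanning} if it has both an $A$-level and a $B$-level.
\end{dfn}

This is a little weaker than Johnson's condition, since we allow the smaller side to contain essential annuli.

\begin{lem}\label{monotone}
The property of having an $A$-level in a given open interval is preserved by small perturbations of $\Sigma$. It is also preserved on replacing $\Sigma$ by a surface whose $B$-side is contained in $B$. The same holds with $A$ and $B$ exchanged.
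\end{lem}
\begin{proof}
The first statement follows from transversality. A regular height $t$ is an $A$-level exactly when each component of $B_t$ has cyclic image in $\pi_1(P)$ and $B_t$ contains no curve of $\D_-\cup\D_+$. This condition passes to subsets of $B_t$. The $A$-levels form an open set, so by Sard's theorem one of those in the interval is regular for the new surface.
\end{proof}

\begin{lem}\label{count}
Let $t_1<t_2$ be unmarked regular heights. A level curve at a height in $[t_1,t_2]$ that bounds a disk in $\Sigma$ is trivial in $P$. If $\Sigma$ is generic, there are at most $-\chi(\Sigma)$ active saddles between $t_1$ and $t_2$.
\end{lem}
\begin{proof}
Suppose that a level curve at height $t_1$ is nontrivial in $P$ and bounds a disk in $\Sigma$. Choose such a curve $\alpha$ innermost in $\Sigma$. The other curves of that height in its disk are trivial in $P$, so $\alpha$ is null-homotopic on one side of $S_{t_1}$ in the complement of $K$. A meridian is homologically nontrivial there, so $\alpha$ is not peripheral. By Dehn's lemma $\alpha\in\D_-\cup\D_+$, a contradiction. The same argument applies to $t_2$.

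Now let a level curve at an intermediate height bound a disk in $\Sigma$. This disk meets the heights $t_1$ and $t_2$ only in trivial curves. The curve is therefore null-homotopic in $P\times[t_1,t_2]$, and so it is trivial.

It follows that the active saddles have disjoint pair of pants neighborhoods in $\Sigma$ whose boundary curves bound no disks in $\Sigma$. There are at most $-\chi(\Sigma)$ such pairs of pants.
\end{proof}

A generic surface has at least $c$ active saddles between an $A$-level and a $B$-level. Suppose that $\Sigma$ is spanning and $-\chi(\Sigma)<2c$. Applying Lemma \ref{count} to a generic perturbation shows that no $A$-level lies between two $B$-levels, and no $B$-level lies between two $A$-levels. We call $\Sigma$ \emph{positive} if its $A$-levels lie below its $B$-levels, and \emph{negative} otherwise. This sign is constant along an isotopy through spanning surfaces.

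The critical values of a generic surface cut an interval of heights into \emph{stages} $L_0,\dots,L_\ell$, numbered upward. The marks and the subsurface $B^*_t$ are constant on each stage. The next lemma treats a surface that is about to stop spanning.

\begin{lem}\label{critical}
Let $\Sigma$ be generic of genus $p+m$. Suppose that exactly one stage $L_i$ consists of $A$-levels, exactly one stage $L_j$ consists of $B$-levels, and $i<j$. Suppose also that:
\begin{enumerate}
\item some stage marked $-$ precedes some stage marked $+$;
\item if $i>0$, any essential curve of $L_{i-1}$ is within distance $2$ of any essential curve of $L_{i+1}$, and if $j<\ell$, the same holds for $L_{j-1}$ and $L_{j+1}$.
\end{enumerate}
Then $d\leq2m+5$.
\end{lem}
\begin{proof}
Let $N$ be the number of active saddles between $L_i$ and $L_j$ at which $b$ decreases. There are then $c+2N$ active saddles between these stages. Among the active saddles that separate two consecutive unmarked stages, let $k_-$ lie below $L_i$ and $k_+$ lie above $L_j$. Since $-\chi(\Sigma)=c+2m$, Lemma \ref{count} gives
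\begin{equation}\label{budget}
k_-+2N+k_+\leq2m .
\end{equation}

Choose $u<v$ so that $L_u$ is marked $-$, $L_v$ is marked $+$, and the stages between them are unmarked. An unmarked stage other than $L_i$ and $L_j$ has $0<b<c$. So if $v<i$, following $\partial B_t^*$ from $L_{u+1}$ to $L_{v-1}$ and using (F1) and (F2) gives $d\leq k_-+2$. If $u>j$, we get $d\leq k_++2$ in the same way. We may therefore assume that $u<j$ and $v>i$. Put
\[
u'=\max(u,i)+1,\qquad v'=\min(v,j)-1 .
\]

We claim that every essential curve of $L_{u'}$ is within $k_-+2$ of $\D_-$. This follows from (F1) if $u>i$, and from (2) if $u=i-1$. If $u<i-1$, the saddle between $L_{i-1}$ and $L_i$ is active and is counted by $k_-$. The curves of $\partial B_t^*$ at stage $L_{i-1}$ are then within $1+(k_--1)$ of $\D_-$, and (2) proves the claim. Symmetrically, every essential curve of $L_{v'}$ is within $k_++2$ of $\D_+$.

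If $u'>v'$, then either $u'=v$ or $u'=j$. In the second case $v'=j-1=u$, since $j\geq i+c$. So $d\leq\max(k_-,k_+)+2$.

If $u'\leq v'$, then $0<b<c$ on every stage from $L_{u'}$ to $L_{v'}$. In this range $B_t^*$ shrinks at most $N$ times, so the sequence of subsurfaces consists of at most $2N+1$ monotone runs. By (F2), each run moves $\partial B_t^*$ a distance of at most $1$. Hence, by \eqref{budget},
\[
d\leq(k_-+2)+(2N+1)+(k_++2)\leq2m+5 .\qedhere
\]
\end{proof}

\begin{thm}\label{persist}
Let $\Sigma_0$ and $\Sigma_1$ be isotopic spanning Heegaard surfaces of genus $p+m$, where $m\geq0$. If $d>2m+5$, then they are isotopic through spanning surfaces.
\end{thm}
\begin{proof}
\emph{Step 1: a two-parameter family.}
Choose a sweep-out by parallel copies $\Sigma_{0,s}$ of $\Sigma_0$, $s\in[0,1]$, with $\Sigma_{0,1/2}=\Sigma_0$ and with the $A$-side growing as $s$ increases. Take the $A$-side at $s=0$ to be a thin neighborhood of a graph containing $K$, and the $B$-side at $s=1$ to be a thin neighborhood of a graph. An ambient isotopy fixing $K$ and carrying $\Sigma_0$ to $\Sigma_1$ gives surfaces $\Sigma_{r,s}$ for $(r,s)\in[0,1]^2$.

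For each $r$, some height in $(-1,1)$ is transverse to both moved graphs. By Lemma \ref{monotone} and compactness, if the neighborhoods are thin enough then every $\Sigma_{r,0}$ has a $B$-level in $(-1,1)$ and every $\Sigma_{r,1}$ has an $A$-level there. Small perturbations of the family preserve this, and they move $\Sigma_0$ and $\Sigma_1$ through spanning surfaces.

Perturb so that no $\Sigma_{r,s}$ contains an edge of $\Gamma_\pm$. A surface that misses a point in each edge of $\Gamma_\pm$ misses a pants decomposition of $S_t\setminus K$ by curves of $\D_\pm$ whenever $\pm t$ is large. By compactness there is $T>1$ such that, for every surface in or near the family,
\begin{itemize}
\item[($*$)] each regular height $t$ with $\pm t\geq T-1$ is an $A$-level, is a $B$-level, or is marked $\pm$.
\end{itemize}
Enlarge $T$ so that $\Sigma_0$ and $\Sigma_1$ have levels of both kinds in $(-T,T)$.

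Finally, move the surfaces slightly in the vertical direction so that their height functions form a generic two-parameter family over $[-T-1,T+1]$, in the sense of Cerf \cite{cerf}. For a given surface, let $\mu(\tau)$ be the sum of the Milnor numbers of its critical points at height $\tau$. Only coincidences of codimension at most two occur, so every surface in the family satisfies
\begin{equation}\label{codim}
\mu(-T)+\mu(T)+\sum_{|\tau|<T}\max\bigl(\mu(\tau)-1,\,0\bigr)\leq2 .
\end{equation}

\emph{Step 2: the first failure.}
Let $\mathcal A$ and $\mathcal B$ be the open sets of parameters for which $\Sigma_{r,s}$ has an $A$-level, respectively a $B$-level, in $(-T,T)$. By Lemma \ref{monotone}, if $(r,s)$ is in the closure of $\mathcal A$ then $(r,s')\in\mathcal A$ for all $s'>s$. The same holds for $\mathcal B$ with $s'<s$. So each vertical segment of the square meets $\mathcal A\cap\mathcal B$ in an interval. If all these intervals are nonempty, then $\mathcal A\cap\mathcal B$ is path connected and the theorem follows.

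Otherwise let $r_0>0$ be the least value whose interval is empty, and choose a limit point $(r_0,s_0)$ of $\mathcal A\cap\mathcal B$. The points $(r_0,s)$ with $s<s_0$ or $s=0$ lie in $\mathcal B$. Since $\mathcal A$ is open, it follows that $(r_0,s_0)\notin\mathcal A$. Similarly $(r_0,s_0)\notin\mathcal B$. Thus $\Sigma^*=\Sigma_{r_0,s_0}$ has no $A$-level or $B$-level in $[-T,T]$, but it is a limit of surfaces with levels of both kinds in $(-T,T)$.

\emph{Step 3: a nearby spanning surface.}
Surround the critical values $\tau\in[-T,T]$ of $\Sigma^*$ by very short disjoint open intervals $J_\tau$. Choose a generic surface $\Sigma$ so close to $\Sigma^*$ that it has at most $\mu(\tau)$ critical values in $J_\tau$, and its level sets at the other heights in $[-T,T]$ are regular and isotopic to those of $\Sigma^*$. We may take $\pm T$ regular for $\Sigma$, and we may assume that $\Sigma$ has levels of both kinds in $(-T,T)$. Let $L_0,\dots,L_\ell$ be its stages in $[-T,T]$.

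A stage of $A$-levels or $B$-levels must lie inside some $J_\tau$. The number of stages inside $J_\tau$ is at most the contribution of $\tau$ to \eqref{codim}. So there is exactly one stage $L_i$ of $A$-levels and exactly one stage $L_j$ of $B$-levels. At least $c\geq4$ critical values separate them, while $\mu(\tau)\leq3$. They therefore lie in different intervals $J_\tau$, each of which contributes exactly $1$ to \eqref{codim}. After reversing the height if necessary, $i<j$.

We verify the hypotheses of Lemma \ref{critical}. If $i>0$, then $L_0$ is marked $-$ by ($*$). If $i=0$, then $L_0\subset J_{-T}$ and $L_1$ contains a height below $-T+1$, so $L_1$ is marked $-$. Likewise $L_\ell$ or $L_{\ell-1}$ is marked $+$. As $\ell\geq4$, this gives (1).

Suppose that $i>0$ and $L_i\subset J_\tau$. Then $|\tau|<T$ and $\mu(\tau)=2$, so $\Sigma^*$ has two nondegenerate critical points or one birth-death point at height $\tau$. Each component of the graph $G=\Sigma^*\cap S_\tau$ thus has Euler characteristic at least $-2$. Up to isotopy, the level curves of $L_{i-1}$ and $L_{i+1}$ lie in a regular neighborhood of $G$. Essential curves in different components of this neighborhood are disjoint. Suppose that two of them lie in the same component $U$. If every curve of $\partial U$ were inessential, then $P\setminus U$ would consist of disks and once-punctured disks, giving $\chi(P)\geq\chi(U)\geq-2$. This is false, so some essential curve of $\partial U$ is disjoint from both. The argument at $L_j$ is the same, which gives (2).

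Lemma \ref{critical} now yields $d\leq2m+5$, contrary to hypothesis.
\end{proof}

\section{Distinguishing tubed Heegaard surfaces}

At heights $\pm1$, the level curves of $\Sigma_h$ are the peripheral curves cut out by its tubes. The part of $S_{-1}$ outside $N(K)$ lies in $A$ exactly when $h$ is even on the lower arcs, and the part of $S_1$ outside $N(K)$ lies on the other side. Hence $\Sigma_h$ is spanning. It is positive if it is in the lower family and negative if it is in the upper family.

To separate the members of a family we count peripheral curves. Let $\Sigma$ be a spanning surface of genus $p$, let $x$ be a puncture, and let $t$ be regular. Sort the level curves at height $t$ that are peripheral around $x$ by their unoriented isotopy classes \emph{in $\Sigma$}. Let $\nu_x(t)$ be the number of classes that occur an odd number of times.

\begin{lem}\label{invariant}
The function $\nu_x$ takes a single value $\nu_x^A$ on all $A$-levels and a single value $\nu_x^B$ on all $B$-levels. These values are constant along an isotopy through spanning surfaces.
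\end{lem}
\begin{proof}
Let $t_1<t_2$ be $A$-levels. Since $-\chi(\Sigma)=c<2c$, there is a $B$-level $t_3$ outside $[t_1,t_2]$, say above it. A small perturbation makes $\Sigma$ generic without changing $\nu_x(t_1)$ or $\nu_x(t_2)$. By Lemma \ref{count}, the active saddles between $t_2$ and $t_3$ give $c$ disjoint essential pairs of pants in $\Sigma$. These account for all of $\chi(\Sigma)$.

Therefore, at each saddle between $t_1$ and $t_2$, one of the three curves bounds a disk in $\Sigma$. By Lemma \ref{count} that curve is trivial in $P$. The other two curves are then isotopic both in $\Sigma$ and in $P$. At the saddle, either one of these two replaces the other, or both appear, or both disappear. None of these events changes $\nu_x$, and neither does a center. So $\nu_x(t_1)=\nu_x(t_2)$. The proof for $B$-levels is the same.

A small isotopy preserves a given $A$-level or $B$-level and carries its curves along. The two values are therefore locally constant.
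\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $\Sigma_h$ and $\Sigma_{h'}$ are isotopic. Since $d\geq6$, Theorem \ref{persist} with $m=0$ gives an isotopy through spanning surfaces. They have the same sign, so they belong to the same family. By Lemma \ref{invariant} they have the same values $\nu_x(1)$ and $\nu_x(-1)$ for every puncture $x$.

The cores of the $n$ tubes of $\Sigma_h$ have connected complement in $\Sigma_h$, so no two are isotopic. Hence $\nu_x(1)$ is the value of $h$ on the upper arc ending at $x$, and $\nu_x(-1)$ is its value on the lower arc ending at $x$. Thus $h=h'$, proving (1). Part (2) follows from (1) and Lemma \ref{same}.

The upper bound in (3) is Lemma \ref{opposite}. Suppose that surfaces from different families have a common stabilization of genus $p+m$ with $m\leq p-2$. Stabilize each of them inside a small ball between the heights $-1$ and $1$. The resulting surfaces are isotopic and spanning. They have $-\chi=c+2m<2c$, so their signs are defined, and these signs are opposite. They cannot be isotopic through spanning surfaces, so $d\leq2m+5$ by Theorem \ref{persist}. This is equivalent to $m\geq\lfloor d/2\rfloor-2$.
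\end{proof}

\begin{proof}[Proof of Corollary \ref{tree} and Theorem \ref{main}]
By Corollary \ref{alltubed}, every splitting of genus $q<d/2$ is a possibly trivial stabilization of a tubed surface. With Theorem \ref{general}(1), this settles the cases $q\leq p$. For $q>p$, each family gives a single splitting of genus $q$. Since $p+\lfloor d/2\rfloor-2\geq p+q-2>q$, Theorem \ref{general}(3) shows that these two splittings agree exactly when $q\geq2p-1$.

For Theorem \ref{main}, take $g=0$ and $p=n$. Then $d\geq7$, and the count is given by the corollary. The stable genera follow from Theorem \ref{general}, because $n+\lfloor d/2\rfloor-2$ is at least $2n-1$ for $d\geq2n+2$ and equals $2n-2$ for $d=2n+1$.
\end{proof}

\section{The examples}

Let $S$ be a sphere with $2n$ punctures, where $n\geq3$. Call $n$ of the punctures positive and the others negative. A \emph{half} is a disk in $S$ whose punctures are exactly the positive ones. We write $Y^c$ for the disk complementary to a disk $Y$. A trivial tangle is \emph{adapted} to a half $R$ if its ball is a product $R\times I$ with vertical arcs, whose two ends are $R$ and, up to a collar, $R^c$. Such a tangle can realize any pairing of the positive with the negative punctures.

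Consider a sequence of disks
\[
R_0\subset Z_1\supset R_1\subset\cdots\subset Z_m\supset R_m ,
\]
where each $R_i$ is a half and each $Z_i$ contains exactly one negative puncture. Let $K\subset S^3$ be a knot whose lower tangle is adapted to $R_0$ and whose upper tangle is adapted to $R_m$.

\begin{lem}\label{ladder}
The tubed surfaces of $K$ have a common stabilization of genus $n+m$.
\end{lem}
\begin{proof}
Let $U$ be a regular neighborhood of
\[
K\cup(R_0\times[0,1])\cup(Z_1\times[1,2])\cup(R_1\times[2,3])\cup\cdots\cup(R_m\times[2m,2m+1]).
\]
Build $U$ from the bottom. Since the lower tangle is adapted to $R_0$, a neighborhood of $K\cup(R_0\times[0,1])$ is isotopic to $N(K\cup\Gamma_-)$. Each block $Z_i\times I$ adds one 1-handle, running to the strand through its negative puncture. Each later block $R_i\times I$ changes nothing up to isotopy. Thus $U$ is $N(K\cup\Gamma_-)$ with $m$ one-handles attached. By symmetry it is also $N(K\cup\Gamma_+)$ with $m$ one-handles attached.

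Remove small disks around the punctures. The exterior of $U$ is then a union of products $R_i^c\times I$, glued in sequence along the surfaces $Z_i^c$. The two tangle exteriors are absorbed into the first and last products. As $R_i^c$ is $Z_i^c$ with one band attached, each gluing adds a 1-handle, so the exterior is a handlebody. Hence $\partial U$ is a Heegaard surface of genus $n+m$. Apply Lemmas \ref{compress} and \ref{same}.
\end{proof}

To make the distance large we use subsurface projections $\pi_Y$, in the manner of Ido, Jang and Kobayashi \cite{ijk}. A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. If every vertex of a path of length $k$ cuts $Y$, then the projections of its ends are at distance at most $3k+3$ \cite[Section 4]{masch}. A pseudo-Anosov map of $Y$ has unbounded orbits in the curve complex of $Y$ \cite{mm}.

We also need the following form of \cite[Theorem 1.1]{masch}. Let $V$ be a handlebody and let $Y\subset\partial V$ be an essential subsurface which is cut by the boundary of every essential disk. Suppose that the projections of these boundaries to $Y$ form a set of infinite diameter. Then either two disk boundaries lie in $Y$ and fill it, or $Y$ is a component of the horizontal boundary of an $I$-bundle that is cut off from $V$ by its vertical boundary.

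\begin{lem}\label{bounded}
Let $\D$ be the disk set of a trivial tangle whose arcs join positive to negative punctures. Suppose that either
\begin{enumerate}
\item[(a)] $Y$ is a disk containing all the positive punctures and one negative puncture, or
\item[(b)] $Y=R^c$, where $R$ is a half and every essential curve in $R$ has distance at least $2$ from $\D$.
\end{enumerate}
Then every curve of $\D$ cuts $Y$, and $\pi_Y(\D)$ has finite diameter.
\end{lem}
\begin{proof}
The tangle exterior $V$ is a genus $n$ handlebody, and the meridians form a basis of $H_1(V)$. View $Y$ as a compact planar subsurface of $\partial V$, with one outer boundary curve and one meridional boundary curve for each puncture. The disk $Y^c$ contains at most one end of each arc. So any simple closed curve in $\partial V\setminus Y$ that is essential in $\partial V$ is nonzero in $H_1(V)$. Thus every disk boundary cuts $Y$. It remains to exclude the two alternatives in the quoted theorem.

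If two disk boundaries fill $Y$, surgery along an outermost arc gives two disjoint, non-isotopic disk boundaries in $Y$. These enclose different nonempty sets of punctures. But a null-homologous curve must enclose both ends or neither end of each arc, and at most one arc has both ends in $Y$. This is a contradiction.

Suppose that there is an $I$-bundle. The outer boundary of $Y$ is a signed sum of at least $n-1\geq2$ distinct meridians, so no vertical annulus joins it to a meridian. This rules out a twisted bundle. For a product bundle, the other end $Y'$ is an essential subsurface of $\partial V\setminus Y$ homeomorphic to $Y$. In case (a) this is impossible, since $\chi(Y)=-n$ and $\chi(\partial V\setminus Y)=2-n$.

In case (b), $Y'$ is isotopic to $R$, and a vertical annulus joins the outer boundaries of $Y$ and $R$. Together with the annulus between these curves in $\partial V$, it bounds a solid torus. The curves are primitive in $H_1(V)$, so they are longitudes and the vertical annulus is boundary parallel. Take an arc of $Y$ with ends on the outer boundary that cuts off one puncture. The product disk over this arc extends to a disk with boundary in $\D$ that meets $R$ in a single arc cutting off one puncture. An essential curve around the other $n-1$ punctures of $R$ is disjoint from it, contrary to (b).
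\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Put $Y_{2i-1}=Z_i$ and $Y_{2i}=R_i^c$, so that $Y_{k+1}^c\subset Y_k$. Fix $R_0$, a lower tangle adapted to it, and $Z_1$. We choose the remaining disks so that, for $1\leq k\leq2m-1$,
\begin{itemize}
\item[$(\dagger_k)$] every essential curve in $Y_k^c$, including its boundary, has distance at least $k$ from $\D_-$.
\end{itemize}
Lemma \ref{bounded}(a) gives $(\dagger_1)$.

Assume $(\dagger_k)$. Then Lemma \ref{bounded} applies to $Y_k$, so $\pi_{Y_k}(\D_-)$ is bounded. Moreover, every curve at distance less than $k$ from $\D_-$ cuts $Y_k$.

If $k<2m-1$, choose any disk $Y_{k+1}^c\subset Y_k$ of the required type. Move it by a high power of a pseudo-Anosov map of $Y_k$ that fixes the boundary and the punctures. The essential curves in $Y_{k+1}^c$ then cut $Y_k$, and their projections are at distance more than $3k+3$ from $\pi_{Y_k}(\D_-)$. A path of length at most $k$ from $\D_-$ to one of them would consist of curves cutting $Y_k$, which is impossible. This proves $(\dagger_{k+1})$.

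If $k=2m-1$, choose $R_m\subset Z_m=Y_k$ and an upper tangle adapted to $R_m$ that closes up the lower tangle to a knot. By Lemma \ref{bounded}(a), the curves of $\D_+$ cut $Y_k$ and have bounded projection. Move both $R_m$ and the upper tangle by a high power of a pseudo-Anosov map of $Y_k$, as before. The same argument shows that no path of length at most $2m-1$ joins $\D_-$ to $\D_+$. So $d\geq2m$, and Lemma \ref{ladder} completes the proof.
\end{proof}

\end{document}
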